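\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\G{\Gamma}
\def\la{\lambda}
\def\ka{\kappa}

\title{On linear equations in two multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
 Annotation.
\end{center}

{\it \small
We obtain a power saving over Stepanov's method for the number of solutions of $ax+by=1$,
where $x$ and $y$ run over two multiplicative subgroups with small intersection in a field of characteristic $p$.
For subgroups of coprime orders at most $t\le p^{1/3}$ the bound $t^{2/3}$ is replaced by $t^{11/18+o(1)}$.
The result extends to geometric progressions and to all sets with small multiplicative doubling.
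}

\section{Introduction}
\label{sec:introduction}

Let $\F$ be a field of characteristic $p$, and let $\G_1,\G_2$ be subgroups of $\F^*$ of finite orders $t_1,t_2$.
For $a,b\in \F^*$ put
$$
    N(a,b) = |\{ (x,y)\in \G_1\times \G_2 ~:~ ax+by=1 \}| \,.
$$
Up to a normalization, $N(a,b)$ counts points on a curve of Fermat type.
Garc\'{\i}a and Voloch \cite{GV} proved that $N(a,b)\ll t^{2/3}$ if $\G_1=\G_2\subseteq \F^*_p$ has order $t\ll p^{3/4}$,
and Heath--Brown and Konyagin \cite{HK} found a proof by Stepanov's method.
Two different subgroups were treated in \cite{Mitkin}, \cite{CZ}, \cite{SSV}.
The estimate of Mit'kin and of Corvaja and Zannier reads as follows, see \cite{CZ}.

\begin{theorem}
    For all $a,b\in \F^*$ one has
$$
    N(a,b) \ll (t_1t_2)^{\frac13} + \frac{t_1t_2}{p} \,.
$$
\label{t:old}
\end{theorem}

It is natural to ask whether the exponent in Theorem \ref{t:old} can be lowered.
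As far as we know, this has not been done in any range where $t_1$ and $t_2$ are comparable and are powers of $p$.
We show that it can be lowered if the orders have a small common divisor.

\begin{theorem}
    Let $2\le t_2\le t_1\le \sqrt p$ and $g=\gcd(t_1,t_2)$. Then for all $a,b\in \F^*$
$$
    N(a,b) \ll (t_1t_2)^{\frac13} \left( \frac{g^2t_1}{t_2^2} + \frac{g t_1^2}{p} \right)^{\frac1{18}} \log^{C} t_1 \,,
$$
    where $C$ is an absolute constant.
    In particular, if the orders are coprime and $t_1\le p^{1/3}$, then
$$
    N(a,b) \ll t_1^{\frac{11}{18}} \log^C t_1 \,.
$$
\label{t:new}
\end{theorem}

Theorem \ref{t:old} is better than the trivial bound $t_2$ only when $t_1<t_2^2$.
For coprime orders and $t_1\le p^{1/2-\varepsilon}$ we gain a power throughout the range $t_1\le t_2^{2-\varepsilon}$.
If $t_1$ and $t_2$ are comparable and $t_1\le p^{2/5}$, then we gain a power as soon as $g\le t_1^{1/2-\varepsilon}$.
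We do not improve the Garc\'{\i}a--Voloch bound for $\G_1=\G_2$.

The same question makes sense for sets with few products.
The Szemer\'edi--Trotter theorem was recently extended to all fields by Lewko \cite{Lewko} and by Miao and Xie \cite{MX}.
Applying it to the points $AA\times BB$ and the lines $X/a+Y/b=c$, where $a\in A$, $b\in B$,
in the manner of Elekes \cite{Elekes}, one gets the following standard bound.

\begin{theorem}
    Let $A,B\subset \F^*$, $|A|=|B|=n$, $2\le n\le \sqrt p$, and $|AA|,|BB|\le Kn$. Then for every $c\neq 0$
$$
    |A\cap (c-B)| \ll K^2 n^{\frac23} \,.
$$
\label{t:old_sets}
\end{theorem}

Lowering this exponent is the $L^\infty$ form of the few products, many sums problem.
It is singled out in \cite{MRSS} (for $A=B$) as a question on which nothing beyond one application of the Szemer\'edi--Trotter theorem was known.
We lower it whenever $AB$ is large.

\begin{theorem}
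    Under the assumptions of Theorem \ref{t:old_sets} one has
$$
    |A\cap (c-B)| \ll (K\log n)^C \, n^{\frac23} \left( \frac{n^3}{|AB|^2} + \frac{n^4}{p|AB|} \right)^{\frac1{18}} \,,
$$
    where $C$ is an absolute constant.
    In particular, if $|AB|\ge n^2/K$ and $n\le p^{1/3}$, then
$$
    |A\cap (c-B)| \ll (K\log n)^{C+1} \, n^{\frac{11}{18}} \,.
$$
\label{t:new_sets}
\end{theorem}

Theorems \ref{t:new} and \ref{t:new_sets} follow from Theorem \ref{t:main} below.
A symmetric variant and applications to greatest common divisors and to exponential congruences are given at the end of section \ref{sec:proof}.
The results are aimed at positive characteristic, since in characteristic zero there are much stronger tools, such as \cite{BS}.

Our argument studies the bipartite graph formed by the ratios of two solutions.
The main observation is that this graph splits into pieces, indexed by the cosets of $\G_1\G_2$,
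and that each piece is again a configuration of points and lines.
So it suffices to show that the vertices cannot gather in a few pieces.
A statement of this kind, for a subgroup whose differences lie in a larger subgroup, was proved in \cite{Sh_diff}.
For this step we use the scheme of the eigenvalue method \cite{Sh_ineq}, \cite{Sh_SzT}.
A weighted number of triangles is bounded from below by the positivity of a convolution operator,
and from above by the Cauchy--Schwarz inequality and an incidence theorem.
Collinear triples enter the upper bound, as they do in \cite{MRSS}.

\section{Notation}
\label{sec:definitions}

If $\F$ has characteristic zero, then we put $p=\infty$.
For finite sets $X,Y\subset \F^*$ let $r_{XY}(z)$ and $r_{X/Y}(z)$ be the numbers of representations of $z$ as $xy$ and as $x/y$
with $x\in X$, $y\in Y$.
The symbol $X^k$ always stands for the $k$--fold product set.

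From now on $A_1,A_2\subset \F^*$ are finite nonempty sets with $|A_iA_i|\le K|A_i|$.
Put
$$
    t_i=|A_i| \,, \qquad t=\max\{t_1,t_2\} \,, \qquad T=t_1t_2 \,,
$$
$$
    H_i=A_i/A_i \,, \qquad \G=H_1H_2 \,, \qquad g=|H_1\cap H_2| \,.
$$
We assume that $t^2\le p$.
Each of the sets $H_1,H_2,\G$ contains $1$ and is closed under inversion.

Logarithms are to base $2$, and $\ll$, $\gg$ hide absolute constants.
We write $x\lesssim y$ or $y\gtrsim x$ if $x\le (K\log 4t)^{C} y$ for an absolute constant $C$.

For all $k\le 10$ we have
\begin{equation}\label{f:products}
    |H_i^{2k}| \lesssim t_i \,, \qquad
    T/g \le |A_1A_2| \le |\G| \le |\G^k| \lesssim T/g \,, \qquad
    |H_1^k\cap H_2^k| \lesssim g \,.
\end{equation}
Indeed, the first bound is the Pl\"unnecke--Ruzsa inequality, see \cite{TV}.
Next, $r_{A_1A_2}(z)\le g$ for every $z$, and $A_1A_2$ lies in a dilate of $\G$.
Finally, the identity $\xi\eta=(\xi h)(\eta h^{-1})$ shows that
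$$
    |\G^k| \, |H_1^l\cap H_2^l| \le |H_1^{k+l}|\, |H_2^{k+l}| \lesssim T \,,
$$
and the cases $l=1$ and $k=1$ give the two remaining bounds.

We need the following form of the Szemer\'edi--Trotter theorem \cite[Theorem 1]{Lewko}, see also \cite{MX}.
The number $I$ of incidences between $m$ points and $n$ distinct lines in $\F^2$ satisfies
\begin{equation}\label{f:SzT}
    I \le 3(mn)^{2/3}+m+n+\frac{2mn}{p} \,.
\end{equation}
Let $\mathcal{T}(B)$ be the number of ordered collinear triples of distinct points of $B\times B$.
Then
\begin{equation}\label{f:collinear}
    \mathcal{T}(B) \ll |B|^4 \log (2|B|) + |B|^6/p \,.
\end{equation}
To see this, put $k_1=2+4|B|^2/p$.
The lines with fewer than $k_1$ points carry at most $k_1|B|^4$ triples.
For $k_1\le k\le |B|$ inequality (\ref{f:SzT}) shows that there are $O(|B|^4k^{-3})$ lines with at least $k$ points,
and it remains to sum over dyadic $k$.

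\section{The main definition}
\label{sec:preliminaries}

Fix $c\in \F^*$ and let
$$
    R=\{ (x,y)\in A_1\times A_2 ~:~ x+y=c \} \,, \qquad N=|R| \,.
$$
In all the lemmas we suppose that $N\ge 2$.
Let $R_i\subseteq A_i$ be the projections of $R$. Clearly, $|R_i|=N$.

Let $V_1,V_2$ be disjoint copies of $H_1\setminus\{1\}$ and $H_2\setminus\{1\}$.
For each ordered pair of distinct solutions $(x,y),(x',y')\in R$ join $u=x'/x\in V_1$ to $v=y'/y\in V_2$ by an edge.
Then
\begin{equation}\label{f:edge}
    x(u-1)=y(1-v) \,.
\end{equation}
Thus an edge determines $y/x$, and since $x+y=c\neq 0$, it determines both solutions.
Hence our graph has exactly $N(N-1)$ edges, and the degree of a vertex $u\in V_i$ is $r_{R_i/R_i}(u)$.

Fix $a_1\in A_1$, $a_2\in A_2$ and give the vertices the {\it labels}
$$
    \la(u)=a_1(u-1) \,, \quad u\in V_1 \,, \qquad\qquad \la(v)=a_2(1-v) \,, \quad v\in V_2 \,.
$$
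The labels are nonzero, and different vertices of the same $V_i$ have different labels.
By (\ref{f:edge}), for every edge
\begin{equation}\label{f:labels}
    \frac{\la(u)}{\la(v)} = \frac{y/a_2}{x/a_1} \in \G \,.
\end{equation}

As in Ruzsa's covering lemma, take a maximal set $W$ of labels such that the sets $w\G$, $w\in W$, are pairwise disjoint.
Every label belongs to $w\G^2$ for some $w\in W$.
Assign each vertex to one such $w$, and call the set of vertices assigned to $w$ {\it the cell} with centre $w$.
By the disjointness and (\ref{f:products}), for every $z\in \F^*$
\begin{equation}\label{f:packing}
    |W\cap z\G^5| \le |\G^6|/|\G| \lesssim 1 \,.
\end{equation}

\begin{definition}
    For $Q\subseteq V_i$ let $n(Q)$ be the number of cells that meet $Q$.
    The {\bf concentration} of $V_i$ is
$$
    \ka_i = \max_{\emptyset\neq Q\subseteq V_i} \, \frac{1}{n(Q)} \left( \frac{|Q|}{t_i} \right)^4 \,.
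$$
\label{def:concentration}
\end{definition}

Since $|V_i|\lesssim t_i$, we always have $0<\ka_i\lesssim 1$.

\bigskip

{\bf Examples.}\\
$1)~$ If $A_i$ is a coset of a subgroup $\G_i$, then $K=1$, $H_i=\G_i$, $g=\gcd(t_1,t_2)$ and $\G=\G_1\G_2$.
A cell consists of all vertices with labels in one coset of $\G$, and no edge leaves a cell.
So $\ka_i$ measures how much of the shifted subgroup $\G_i-1$ fits into a few cosets of $\G_1\G_2$.\\
$2)~$ Let $A_1$, $A_2$ be geometric progressions of length $n$ with ratios $\alpha$, $\beta$.
Then one can take $K=2$, and $g=1$ unless $\alpha^i=\beta^j\neq 1$ for some $|i|,|j|<n$.

\bigskip

The first lemma says that near any cell our graph obeys the Szemer\'edi--Trotter bound.

\begin{lemma}
    Let $w\in \F^*$, and suppose that all vertices of $U_1\subseteq V_1$ and $U_2\subseteq V_2$ have labels in $w\G^3$.
    Then the number of edges between $U_1$ and $U_2$ satisfies
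\begin{equation}\label{f:local}
    e(U_1,U_2) \lesssim g^{1/3} (|U_1||U_2|)^{2/3} + |U_1|+|U_2| \,.
\end{equation}
\label{l:local}
\end{lemma}
\begin{proof}
To a vertex $u\in U_1$ we attach the points
$$
    (a_1\xi, a_2\eta) \,, \qquad \xi\in H_1^5 \,, \quad \eta\in H_2^5 \,, \quad \eta/\xi=\la(u)/w \,,
$$
and to a vertex $v\in U_2$ we attach the lines
$$
    X/\xi+Y/\eta=c \,, \qquad \xi\in H_1^4 \,, \quad \eta\in H_2^4 \,, \quad \eta/\xi=\la(v)/w \,.
$$
A point or a line determines its pair $(\xi,\eta)$, and hence its vertex.
Two pairs attached to the same vertex differ by a common factor from $H_1^{10}\cap H_2^{10}$.
So, by (\ref{f:products}), each vertex gets $\lesssim g$ points or lines.
On the other hand, each $v\in U_2$ gets at least $g$ lines.
Indeed, $\la(v)/w=\eta/\xi$ for some $\xi\in H_1^3$, $\eta\in H_2^3$, and we may multiply $\xi$ and $\eta$ by any element of $H_1\cap H_2$.

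Now let $u\in U_1$, $v\in U_2$ form an edge, coming from the solutions $(x,y),(x',y')$.
Take any line attached to $v$, with parameters $(\xi,\eta)$.
It passes through the point $(x\xi,y\eta)$.
This point is attached to $u$, because $\xi x/a_1\in H_1^5$, $\eta y/a_2\in H_2^5$ and, by (\ref{f:labels}),
$$
    \frac{\eta y/a_2}{\xi x/a_1} = \frac{\la(v)}{w}\cdot \frac{\la(u)}{\la(v)} = \frac{\la(u)}{w} \,.
$$
Thus every edge gives at least $g$ incidences, and different edges give different incidences.
By (\ref{f:SzT}),
$$
    g\, e(U_1,U_2) \lesssim (g^2|U_1||U_2|)^{2/3} + g|U_1|+g|U_2| + g^2|U_1||U_2|/p \,.
$$
The last term is $\lesssim g|U_2|$, since $g|U_1|\le |H_1|^2\lesssim t^2\le p$.
\end{proof}

Let $k_0\ge 2$ be twice the factor hidden in (\ref{f:local}), so that $k_0\lesssim 1$.
Given $k\ge k_0$, call a nonempty set $P\subseteq V_i$ {\it $k$--regular} if all its vertices have degrees in $[k,2k)$,
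and there is $s$ such that each cell meeting $P$ contains at least $s$ and fewer than $2s$ elements of $P$.
Splitting dyadically, first by the degree and then by the number of elements in a cell,
we partition the vertices of $V_i$ of degree at least $k_0$ into $\lesssim 1$ regular sets.

\begin{lemma}
    Let $P\subseteq V_i$ be a $k$--regular set, $m=n(P)$, and let $P'$ be the set of all neighbours of $P$.
    Then $n(P')\lesssim m$, and
$$
    k|P|\lesssim t \qquad \mbox{ or } \qquad |P'|^2 \gtrsim \frac{m k^3 |P|}{g} \,.
$$
\label{l:neighbours}
\end{lemma}
\begin{proof}
Let $w$ be the centre of a cell meeting $P$, let $U_w$ be the part of $P$ in this cell, and let $U'_w$ be the set of neighbours of $U_w$.
By (\ref{f:labels}), all labels of $U_w$ and $U'_w$ lie in $w\G^3$.
There are at least $k|U_w|$ edges between these sets.
Apply Lemma \ref{l:local}.
As $k\ge k_0$, the term $|U_w|$ in (\ref{f:local}) accounts for at most half of the edges, and we get
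$$
    ks \lesssim g^{1/3}(s|U'_w|)^{2/3}+|U'_w| \,.
$$
Therefore $|U'_w|\gtrsim \min\{ ks, (k^3s/g)^{1/2} \}$.

A vertex with label $z$ can belong to $U'_w$ only if $w\in z\G^3$.
By (\ref{f:packing}), it belongs to $\lesssim 1$ of these sets.
Summing over the $m$ centres and using $ms\ge |P|/2$, we obtain
$$
    |P'| \gtrsim \min\{ k|P|, (mk^3|P|/g)^{1/2} \} \,.
$$
Since $|P'|\lesssim t$, this is the required alternative.
Finally, every cell meeting $U'_w$ has its centre in $w\G^5$, so $n(P')\lesssim m$ by (\ref{f:packing}).
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

First we bound the number of multiplicative triples in sets that occupy few cells.

\begin{lemma}
    Let $Q,P\subseteq V_i$ be nonempty sets, $M=n(Q)^2 n(P)$ and
$$
    \sigma(Q,P)=|\{ (u_1,u_2)\in Q\times Q ~:~ u_1/u_2\in P \}| \,.
$$
    Then
$$
    \sigma(Q,P)^2 \lesssim t_i^2 \left( (M|\G|)^{2/3} + \frac{M|\G|^2}{p} \right) \,.
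$$
\label{l:triples}
\end{lemma}
\begin{proof}
Let $S$ be the set of values of $(u_1-1)/(u_2-1)$ on the pairs counted by $\sigma=\sigma(Q,P)$.
For each such pair and each $z\in H_i$ the triple $(z,zu_1,zu_2)$ consists of distinct elements of $H_i^2$.
This gives at least $t_i\sigma$ different triples $(z_0,z_1,z_2)$ with $(z_1-z_0)/(z_2-z_0)\in S$.
If two triples have the same value of this ratio, then they are the abscissas and the ordinates of three distinct collinear points.
So the Cauchy--Schwarz inequality, (\ref{f:collinear}) and the assumption $t^2\le p$ give
\begin{equation}\label{f:sigma_S}
    (t_i\sigma)^2 \le |S|\, \mathcal{T}(H_i^2) \lesssim |S|\, t_i^4 \,.
\end{equation}

It remains to estimate $|S|$.
Put $D=(Q-1)\G^2$ and $D'=(P-1)\G^2$.
The set $Q-1$ is covered by $n(Q)$ dilates of $\G^2$.
Hence $|D|\lesssim n(Q)|\G|$ and, similarly, $|D'|\lesssim n(P)|\G|$.
For each $r\in S$ choose one pair $(u_1,u_2)$ giving the value $r$.
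For any $\gamma,\delta\in \G$ the point
$$
    (X,Y)=\big( \gamma\delta(u_2-1),\, \gamma(u_1-1) \big) \in D\times D
$$
lies on the line
$$
    Y=\delta^{-1}X+\gamma(u_1-u_2) \,.
$$
The slope of this line belongs to $\G$, and its constant term $\gamma u_2(u_1/u_2-1)$ belongs to $D'$.
From the point and the line we recover $\delta$, then $r=\delta Y/X$, and then $\gamma$.
So there are at least $|S||\G|^2$ incidences between $|D|^2$ points and $|\G||D'|$ lines, and (\ref{f:SzT}) yields
$$
    |S| \lesssim (M|\G|)^{2/3} + n(Q)^2 + n(P) + M|\G|^2/p \,.
$$
As $n(Q),n(P)\le |H_i|\le |\G|$, neither of the two middle terms exceeds the first one.
Now substitute this bound into (\ref{f:sigma_S}).
\end{proof}

The next two lemmas work against each other.
By the first one, many solutions force large concentration.
By the second one, large concentration on one side of the graph forces still larger concentration on the other side.

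\begin{lemma}
    Either $N^2\lesssim t$, or
\begin{equation}\label{f:lower}
    \ka_1\ka_2 \gtrsim \left( \frac{N^6}{gT^2} \right)^2 \,.
\end{equation}
\label{l:lower}
\end{lemma}
\begin{proof}
The graph has at least $N^2/2$ edges.
If half of them start at vertices of $V_1$ of degree less than $k_0$, then $N^2\lesssim t$.
Otherwise there is a $k$--regular set $P\subseteq V_1$ with $k|P|\gtrsim N^2$.
Apply Lemma \ref{l:neighbours} to $P$.
The first alternative gives $N^2\lesssim t$ again.
The second one gives
$$
    \frac{|P|^2|P'|^2}{m} \gtrsim \frac{(k|P|)^3}{g} \gtrsim \frac{N^6}{g} \,.
$$
Since $n(P)=m$ and $n(P')\lesssim m$, we have $\ka_1\ka_2\gtrsim |P|^4|P'|^4 m^{-2}T^{-4}$, and (\ref{f:lower}) follows.
\end{proof}

\begin{lemma}
    Let $\{i,j\}=\{1,2\}$. Then at least one of the following inequalities holds:
$$
    {\rm (a)}~~ \ka_i \lesssim \frac{t^4}{N^8} \,, \qquad\quad
    {\rm (b)}~~ \ka_i^2 \lesssim \frac{t^2T^2}{gpN^6} \,, \qquad\quad
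    {\rm (c)}~~ \ka_j \gtrsim \ka_i^4 \cdot \frac{N^{18}}{gT^2t_j^6} \,.
$$
\label{l:increment}
\end{lemma}
\begin{proof}
Let $Q\subseteq V_i$ attain the maximum in Definition \ref{def:concentration}.
Put $q=|Q|/t_i$ and $n=n(Q)$.
Then $\ka_i=q^4/n$ and $q\lesssim 1$.
The operator with the kernel $r_{R_i/R_i}(u_1/u_2)$ is nonnegative, and its quadratic form at $Q$ is
\begin{equation}\label{f:form}
    \mathcal{E} := \sum_{u_1,u_2\in Q} r_{R_i/R_i}(u_1/u_2) = \sum_z r_{QR_i}(z)^2
        \ge \frac{|Q|^2N^2}{|QR_i|} \gtrsim q^2t_iN^2 \,.
\end{equation}
Here we have used the inclusion $QR_i\subseteq a_iH_i^2$.

The terms with $u_1=u_2$ contribute $qt_iN$ to $\mathcal{E}$.
If this is at least $\mathcal{E}/3$, then $q\lesssim 1/N\le t/N^2$, and (a) holds.
The other terms that are less than $k_0$ contribute at most $k_0q^2t_i^2$.
If this is at least $\mathcal{E}/3$, then $N^2\lesssim t$, and (a) holds because $\ka_i\lesssim 1$.
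In the remaining case a third of $\mathcal{E}$ comes from the pairs for which $u_1/u_2$ is a vertex of $V_i$ of degree at least $k_0$.
Hence there is a $k$--regular set $P\subseteq V_i$ with
\begin{equation}\label{f:sigma_lower}
    k\, \sigma(Q,P) \gtrsim q^2t_iN^2 \,.
\end{equation}
As $\sigma(Q,P)\le |Q||P|$, it follows that $k|P|\gtrsim qN^2$.

Put $m=n(P)$ and apply Lemma \ref{l:neighbours}.
If $k|P|\lesssim t$, then $q\lesssim t/N^2$, and we have (a) once more.
So we may assume that the set $P'\subseteq V_j$ of neighbours of $P$ satisfies
\begin{equation}\label{f:P'}
    |P'|^2 \gtrsim mk^2\cdot \frac{qN^2}{g} \,, \qquad n(P')\lesssim m \,.
\end{equation}
On the other hand, by (\ref{f:sigma_lower}), Lemma \ref{l:triples} and the bound $|\G|\lesssim T/g$, we have
$$
    q^4N^4 \lesssim k^2 \left( \frac{n^2mT}{g} \right)^{2/3} + \frac{k^2n^2mT^2}{g^2p} \,.
$$
Therefore
\begin{equation}\label{f:two_cases}
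    mk^3 \gtrsim \frac{gq^6N^6}{n^2T} \qquad \mbox{ or } \qquad mk^2 \gtrsim \frac{g^2pq^4N^4}{n^2T^2} \,.
\end{equation}
In the second case (\ref{f:P'}) gives
$$
    t^2 \gtrsim |P'|^2 \gtrsim \frac{q^5}{n^2}\cdot \frac{gpN^6}{T^2} \gtrsim \ka_i^2 \cdot \frac{gpN^6}{T^2} \,,
$$
which is (b).
In the first case of (\ref{f:two_cases}) we cube the first inequality of (\ref{f:P'}) and obtain
$$
    \frac{|P'|^6}{m} \gtrsim (mk^3)^2 \left( \frac{qN^2}{g} \right)^3
        \gtrsim \frac{q^{15}}{n^4}\cdot \frac{N^{18}}{gT^2}
            \gtrsim \ka_i^4\cdot \frac{N^{18}}{gT^2} \,.
$$
Since $|P'|\lesssim t_j$ and $n(P')\lesssim m$, the left--hand side is $\lesssim t_j^2|P'|^4/n(P')\le t_j^6\ka_j$.
This proves (c).
\end{proof}

We are ready to prove the general theorem.

\begin{theorem}
    Let $A_1,A_2\subset \F^*$ be finite sets with $|A_iA_i|\le K|A_i|$, and let $t,T,g$ be as in section \ref{sec:definitions}.
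    Suppose that $t\le \sqrt p$.
    Then for any $c\neq 0$ the number $N$ of solutions of $x+y=c$ with $x\in A_1$, $y\in A_2$ satisfies
\begin{equation}\label{f:main}
    N^{18} \lesssim g^2T^4t^3 + \frac{gT^6t^2}{p} \,.
\end{equation}
\label{t:main}
\end{theorem}
\begin{proof}
We may assume that $N\ge 2$.
Note the trivial bound
\begin{equation}\label{f:trivial}
    N\le \min\{t_1,t_2\}=T/t \,.
\end{equation}
If $N^2\lesssim t$, then $N^3\lesssim T$ by (\ref{f:trivial}), and hence $N^{18}\lesssim T^4t^3$.
So we may assume that (\ref{f:lower}) holds.
Choose $i,j$ with $\{i,j\}=\{1,2\}$ and $\ka_i\ge \ka_j$.
Then
\begin{equation}\label{f:kappa}
    \ka_i\gtrsim \frac{N^6}{gT^2} \,.
\end{equation}
We combine (\ref{f:kappa}) with each of the three cases of Lemma \ref{l:increment}.

In case (a) we get $N^{14}\lesssim gT^2t^4$.
Together with (\ref{f:trivial}) this gives
$$
    N^{18} = (N^{14})^{7/6} N^{5/3} \lesssim (gT^2t^4)^{7/6} (T/t)^{5/3} = g^{7/6}T^4t^3 \,.
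$$
In case (b) we get
$$
    \frac{N^{12}}{g^2T^4} \lesssim \frac{t^2T^2}{gpN^6} \,,
$$
that is $N^{18}\lesssim gT^6t^2/p$.
In case (c) the inequality $\ka_j\le \ka_i$ implies
$$
    \frac{N^{18}}{g^3T^6} \lesssim \ka_i^3 \lesssim \frac{gT^2t^6}{N^{18}} \,,
$$
that is $N^{18}\lesssim g^2T^4t^3$.
In each case (\ref{f:main}) holds.
\end{proof}

{\bf Proof of Theorems \ref{t:new}, \ref{t:new_sets}.}
Inequality (\ref{f:main}) can be written as
\begin{equation}\label{f:main'}
    N \lesssim T^{\frac13} \left( \frac{g^2t^3}{T^2} + \frac{gt^2}{p} \right)^{\frac1{18}} \,.
\end{equation}
For Theorem \ref{t:new} take $A_1=a\G_1$, $A_2=b\G_2$, $c=1$, so that $K=1$, $t=t_1$ and $g=\gcd(t_1,t_2)$.
For Theorem \ref{t:new_sets} take $A_1=A$, $A_2=B$ and note that $g\lesssim n^2/|AB|$ by (\ref{f:products}).
$\hfill\Box$

\begin{remark}
    The whole gain comes from applying the incidence theorem to each cell separately.
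    If $\G_1,\G_2\subseteq \F_p^*$ have coprime orders and $t_1t_2=p-1$, then there is only one cell,
    and the bound (\ref{f:local}) merely returns $N^2\lesssim T^{2/3}+t$.
    This explains why the saving in (\ref{f:main'}) disappears as $t$ approaches $\sqrt p$.
    If $\G_1=\G_2$, then the factor $g^{1/3}$ in (\ref{f:local}) is too large for our argument.
\end{remark}

In the proof of Theorem \ref{t:main} we used Lemma \ref{l:increment} on one side of the graph only.
Using it on both sides, we get a second estimate, whose first term is symmetric in $t_1$ and $t_2$.

\begin{theorem}
    Under the assumptions of Theorem \ref{t:main} one has
$$
    N \lesssim g^{\frac19}T^{\frac{11}{36}} + g^{\frac1{10}}(Tt)^{\frac15} + T^{\frac13}\left( \frac{g^3t^2}{p} \right)^{\frac1{30}} \,.
$$
    In particular, if $g=1$, $t\le T^{19/36}$ and $T\le \sqrt p$, then $N\lesssim T^{11/36}$.
\label{t:main_sym}
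\end{theorem}
\begin{proof}
Let $N\ge 2$.
If $N^2\lesssim t$, then $N^3\lesssim T$ by (\ref{f:trivial}), and so $N^5\lesssim Tt$.
Otherwise (\ref{f:lower}) holds.
As $\ka_1,\ka_2\lesssim 1$, it implies that $\ka_i\gtrsim N^{12}g^{-2}T^{-4}$ for both values of $i$.
If case (a) of Lemma \ref{l:increment} occurs for some $i$, then $N^{20}\lesssim g^2T^4t^4$.
If case (b) occurs for some $i$, then $N^{30}\lesssim g^3T^{10}t^2/p$.
Finally, let (c) hold for $i=1$ and for $i=2$.
Multiplying these two inequalities and using (\ref{f:lower}), we find
$$
    \frac{N^{36}}{g^6T^{12}} \lesssim (\ka_1\ka_2)^3 \lesssim \frac{g^2T^{10}}{N^{36}} \,.
$$
Thus $N^{72}\lesssim g^8T^{22}$.
\end{proof}

Our first corollary concerns greatest common divisors of polynomials.
In this situation the theorem of \cite{CZ} gives the exponent $2/3$ when $m$ and $n$ are comparable.

\begin{corollary}
    Let $2\le m\le n\le p^{1/3}$ be coprime integers and $\alpha,\beta\in \F^*$. Then
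$$
    \deg \gcd \big( X^n-\alpha,\, (1-X)^m-\beta \big) \ll n^{\frac{11}{18}} \log^C n \,.
$$
\end{corollary}
\begin{proof}
We may assume that $\F$ is algebraically closed.
Since $m,n<p$, both polynomials have simple roots.
Their common roots are the $x$ such that $x$ lies in a fixed coset of the group of $n$th roots of unity
and $1-x$ lies in a fixed coset of the group of $m$th roots of unity.
It remains to apply Theorem \ref{t:new}.
\end{proof}

The second corollary deals with exponential equations, and it puts no arithmetic condition on the orders of the bases.

\begin{corollary}
    Let $a,b,\alpha,\beta\in \F^*$ and $2\le n\le \sqrt p$.
    Suppose that $\alpha^i\neq \beta^j$ for all integers $|i|,|j|<n$ with $(i,j)\neq (0,0)$.
    Then
$$
    |\{ 1\le i,j\le n ~:~ a\alpha^i+b\beta^j=1 \}| \ll \left( n^{\frac{11}{18}} + n^{\frac79}p^{-\frac1{18}} \right) \log^C n \,.
$$
\end{corollary}
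\begin{proof}
Apply (\ref{f:main'}) to $A_1=\{a\alpha,\dots,a\alpha^n\}$ and $A_2=\{b\beta,\dots,b\beta^n\}$.
Here $t_1=t_2=n$, $K=2$ and $g=1$.
\end{proof}

\end{document}
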